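\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{{\rm i}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\begin{document}

\title{Completeness of the solutions of Einstein's field equations
related to Jacobi's inversion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider families of axisymmetric and stationary vacuum fields which contain
an arbitrary function and obey, besides the Ernst equation, some further
differential equation of order $k$. Every member of such a family is shown to
be given either by Jacobi's inversion problem on a possibly singular
hyperelliptic curve of genus at most $2k$ or by a quotient of Hankel
determinants. The bound $2k$ is attained.
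\end{abstract}

\section{Introduction}
The classical vacuum fields of Weyl, Lewis, van Stockum and Papapetrou are each
built from one arbitrary solution of the axisymmetric Laplace equation,
cf.~\cite{ES}. Much larger families with this property were obtained by
Korotkin \cite{Ko1} from hyperelliptic theta functions, and by Meinel and
Neugebauer \cite{MN} from Jacobi's inversion problem. The latter solutions are
among the former \cite{Ko2}. They include the field of the rigidly rotating
disk of dust \cite{NM}. Later work has supplied the metric coefficients, new
proofs and more precise reality conditions \cite{KM}, \cite{KKS}, \cite{dL}.
Klein \cite{Kl} derived algebraic and differential relations which the
solutions of a given genus have to satisfy.

These investigations start from a curve and arrive at solutions. They leave
open whether quite different families with an arbitrary function exist. Here we
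proceed in the opposite direction. We assume only that a family contains an
arbitrary function and obeys one additional differential equation, of any form
and any order. We prove that there is then a hyperelliptic curve, or a
degeneration of one, and we give the sharp bound for its genus. To our
knowledge no such converse has been obtained before.

Section 2 describes in a uniform way the solutions that can occur. They are
essentially known, but the description is needed for all degenerate cases as
well. The new result is Theorem 2 in Section 3.

\section{The class of solutions}
The field equations reduce to the Ernst equation \cite{E}
\begin{equation}
(\Re f)\Big(f_{,\rho\rho}+\frac1\rho f_{,\rho}+f_{,\zeta\zeta}\Big)
=f_{,\rho}^2+f_{,\zeta}^2 .
\label{ernst}
\end{equation}
All statements are local and refer to $\rho>0$, $\Re f\ne0$, where the
solutions are real analytic. We put
\[
x=\zeta-\ii\rho,\qquad y=\zeta+\ii\rho,\qquad r=x-y,\qquad
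(A,B,C,D)=\frac{(f_{,x},\bar f_{,x},f_{,y},\bar f_{,y})}{f+\bar f}.
\]
The Laplace equation reads $u_{,xy}=(u_{,x}-u_{,y})/2r$, and (\ref{ernst})
becomes
\begin{equation}
A_{,y}=A(C-D)+\frac{A-C}{2r},\qquad C_{,x}=C(A-B)+\frac{A-C}{2r},
\label{ABCD}
\end{equation}
together with the equations obtained by $A\leftrightarrow B$,
$C\leftrightarrow D$.

Let $K$ be a constant spectral parameter and
\[
\gamma=\frac1t=\sqrt{\frac{K-y}{K-x}},\qquad
w=(K-x)\gamma=\frac{r\gamma}{\gamma^2-1},\qquad w^2=(K-x)(K-y),
\]
so that
\begin{equation}
\gamma_{,x}=\frac{\gamma(\gamma^2-1)}{2r},\qquad
t_{,y}=-\frac{t(t^2-1)}{2r}.
\label{gam}
\end{equation}
We write $H={\rm diag}(1,-1)$, denote by $e_+$ and $e_-$ the upper and lower
off-diagonal matrix units, and put $\langle X,Y\rangle={\rm tr}\,XY$.
Neugebauer's linear problem \cite{N} has the matrices
\[
U=\tfrac12(A-B)H+\gamma(Ae_++Be_-),\qquad
V=\tfrac12(C-D)H+t(Ce_++De_-).
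\]
By (\ref{ABCD}) the operators $\nabla_x=\partial_x-[U,\cdot\,]$ and
$\nabla_y=\partial_y-[V,\cdot\,]$ on traceless matrices commute. For
$\gamma=1$ the equations $\Psi_{,x}=U\Psi$, $\Psi_{,y}=V\Psi$ are solved by
\begin{equation}
\Psi=(f+\bar f)^{-1/2}\begin{pmatrix}f&1\\ \bar f&-1\end{pmatrix}.
\label{Psi}
\end{equation}

We call a matrix \emph{even} if its diagonal entries are even in $\gamma$ and
its off-diagonal entries are odd, and we call it \emph{odd} in the opposite
case. Both $U$ and $V$ are even. Complex conjugation is extended by keeping $K$
fixed and interchanging the two rows and the two columns of a matrix. It
exchanges $\gamma$ with $t$ and $U$ with $V$, and it fixes $w$.

By (\ref{gam}), $\partial_xt^m=-m\,t^{m-2}(1-t^2)/2r$. Comparison of
coefficients therefore gives the following fact.

\medskip\noindent
{\bf (F)} \emph{A formal Laurent series in $t$ annihilated by $\nabla_x$ is a
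power series. Its constant term may be chosen freely and determines it
recursively. The series is even or odd if the constant term is diagonal or
off-diagonal, respectively.}

\medskip\noindent
The same holds for $\nabla_y$ and series in $\gamma$. The first two statements
also hold for scalar series.

We define $\CC_n$ as the class of solutions $f$ for which there is a matrix
\[
\begin{pmatrix}wg&a\\ b&-wg\end{pmatrix}\ne0
\]
annihilated by $\nabla_x$ and $\nabla_y$, where $a,b,g$ are polynomials in $K$
of degrees at most $n,n,n-1$. In the theory of harmonic maps such a matrix is
called a polynomial Killing field \cite{BFPP}. Explicitly,
\begin{equation}
\begin{aligned}
a_{,x}&=(A-B)a-2(K-y)Ag, & a_{,y}&=(C-D)a-2(K-x)Cg,\\
b_{,x}&=(B-A)b+2(K-y)Bg, & b_{,y}&=(D-C)b+2(K-x)Dg,\\
(K-x)g_{,x}&=\tfrac12g+Ab-Ba, & (K-y)g_{,y}&=\tfrac12g+Cb-Da .
\end{aligned}
\label{kill}
\end{equation}
This system is invariant under $(a,b,g)\to(\bar b,\bar a,-\bar g)$. The triple
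may therefore be chosen \emph{real}, i.\,e.\ $b=\bar a$, $g=-\bar g$. Then
\begin{equation}
P(K)=ab+(K-x)(K-y)g^2
\label{P}
\end{equation}
is a real polynomial, and by (\ref{kill}) its coefficients are constant.

The class $\CC_n$ can be defined by differential equations for $f$ alone.
Indeed, (\ref{kill}) prescribes the derivatives of the $3n+2$ coefficients of
$a,b,g$ and imposes two linear algebraic conditions, namely the last line at
$K=x$ and at $K=y$. Adding the integrability conditions and differentiating
repeatedly, one obtains a linear algebraic system whose entries are polynomials
in $x,y,A,B,C,D$ and their derivatives. By the theorem of Frobenius,
$f\in\CC_n$ if and only if all minors of size $3n+2$ of this system vanish. We
call them the \emph{minors of $\CC_n$}.

\begin{theorem}
Let $f$ be non-constant and let $n$ be the least integer with $f\in\CC_n$.
There is a polynomial $q(f)=\kappa_0f+\ii(\kappa_1+\kappa_2f^2)\not\equiv0$
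with real constants $\kappa_j$, where $\kappa_0^2+4\kappa_1\kappa_2$ is the
coefficient of $K^{2n}$ in $P$, and there are solutions $u_0,\dots,u_n$ of the
Laplace equation with
\begin{equation}
u_{j+1,x}=xu_{j,x}+\tfrac12u_j,\qquad u_{j+1,y}=yu_{j,y}+\tfrac12u_j,
\label{rec}
\end{equation}
such that near a generic point $F=\int^f df/q(f)$ is given as follows.

\smallskip\noindent
{\rm(a)} If $P\not\equiv0$, then with $W^2=(K-x)(K-y)P(K)$ and constants $Q_m$
\begin{equation}
F=\sum_{m=1}^n\int_{Q_m}^{K^{(m)}}\frac{K^n\,dK}{W}-u_n,\qquad
\sum_{m=1}^n\int_{Q_m}^{K^{(m)}}\frac{K^j\,dK}{W}=u_j\quad(0\le j<n).
\label{jac}
\end{equation}
{\rm(b)} If $P\equiv0$, then $n=2m+1$, and with $\xi=x$ or $\xi=y$
\begin{equation}
F=-\frac{\det(v_{i+j})_{i,j=0}^{m}}{\det(v_{i+j})_{i,j=0}^{m-1}},\qquad
v_j=u_{j+1}-\xi u_j .
\label{han}
\end{equation}
Conversely, let the value of $f$ and a real triple with
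$(a(x),b(x))\ne(0,0)$ be prescribed at one point. These data belong to
solutions in $\CC_n$ that depend on one arbitrary analytic function.
\end{theorem}

The solutions of \cite{MN} have $q=f$ and $P=\prod_j(K-K_j)(K-\bar K_j)$. In
the notation of that paper their triple is
\[
a=\frac{2f}{f+\bar f}\prod_m(K-K^{(m)}),\qquad b=\bar a,\qquad
g=\sum_j\alpha_jK^j .
\]
The equations given there for the $K^{(m)}$ and for $f$ yield the first two
lines of (\ref{kill}). The polynomial identity found there is (\ref{P}), and
its derivatives yield the third line. Real zeros of $P$ occur in \cite{Ko1}.
Multiple zeros correspond to singular curves of arithmetic genus $n$, as in the
soliton limits. For $m=0$, Eq.~(\ref{han}) gives van Stockum's class
$f=\ii(xu_0-u_1)$. Determinant solutions of this type go back to Ward
\cite{W} and Nakamura \cite{Na}.

The proof of Theorem 1 has four steps.

\medskip\noindent
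(i) The leading coefficients $a_n,b_n,g_{n-1}$ do not all vanish, since $n$ is
minimal. They form a solution of the linear system for $\gamma=1$, that is, a
matrix $\Psi\Gamma\Psi^{-1}$ with $\Gamma$ constant and traceless. Reality makes
$\Gamma_{11}$ real and $\Gamma_{12},\Gamma_{21}$ imaginary. With
$q=\Gamma_{11}f+\frac12(\Gamma_{21}-\Gamma_{12}f^2)$ one finds
$a_n=2q(f)/(f+\bar f)\not\equiv0$, and $-\det\Gamma$ is the coefficient of
$K^{2n}$ in $P$. Hence
\begin{equation}
F_{,x}=2A/a_n,\qquad F_{,y}=2C/a_n .
\label{F}
\end{equation}
For $n=0$, Eqs.~(\ref{ABCD}) and (\ref{kill}) now show that $F$ is harmonic,
and we put $u_0=-F$.

Let $n\ge1$. In the next two steps we construct functions $I_0,\dots,I_n$ with
\begin{equation}
I_{j+1,x}-xI_{j,x}-\tfrac12I_j
=2A\sum_{a(K)=0}\operatorname{Res}\frac{K^j}{a}
=\frac{2A}{a_n}\,\delta_{j,n-1}\qquad(0\le j<n),
\label{I}
\end{equation}
and with the analogous equations in $y$ and $C$. Then $u_j=I_j$ for $j<n$ and
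$u_n=I_n-F$ satisfy (\ref{rec}), which implies the Laplace equation.

At a generic point $a,b,g$ have no common zero. A common zero $K_0\ne x,y$
would persist at neighbouring points, by (\ref{kill}), and could be divided
out. Moreover, by (F), $a$ and $b$ cannot both vanish identically at $K=x$ or
at $K=y$.

\medskip\noindent
(ii) Let $P\not\equiv0$ and let $K_0(x,y)$ be a zero of $a$. Since $f$ is not
constant, $(A,C)\ne(0,0)$. If $K_0$ were constant, the first line of
(\ref{kill}) would give $g(K_0)=0$ and the third line $b(K_0)=0$. So $K_0$ is
not constant, and consequently $P(K_0)\not\equiv0$. By (\ref{P}), the quantity
$(K_0-x)(K_0-y)g(K_0)$ is a non-zero value of $W$ at $K_0$. Differentiation of
$a(K_0)=0$ gives
\[
a'(K_0)(K_0-x)K_{0,x}=2AW,\qquad a'(K_0)(K_0-y)K_{0,y}=2CW,
\]
where $a'=\partial a/\partial K$. Thus $a$ has $n$ simple zeros $K^{(m)}$. Let
$Q_m$ be their values at one generic point, and put
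$I_j=\sum_m\int_{Q_m}^{K^{(m)}}K^jdK/W$. Since
$(K-x)\,\partial_x(1/W)=1/2W$, Eq.~(\ref{I}) follows. This proves (a).

\medskip\noindent
(iii) Let $P\equiv0$. Then $ab=-(K-x)(K-y)g^2$, and $a$, $b=\bar a$ are
coprime by (i). Hence $a=(K-\xi)p^2$ with $\xi=x$ or $\xi=y$ and a polynomial
$p$ of degree $m$, and $g$ is proportional to $p\bar p$. For $\phi=1/(w^2g)$
Eq.~(\ref{kill}) gives
\begin{equation}
(K-x)\phi_{,x}-\tfrac12\phi=\frac Aa-\frac Bb,\qquad
(K-y)\phi_{,y}-\tfrac12\phi=\frac Ca-\frac Db .
\label{phi}
\end{equation}
Put $I_j=(\pi\ii)^{-1}\oint K^j\phi\,dK$, where the contour encloses the zeros
of $a$ and none of the zeros of $b$. Then (\ref{I}) holds.

The series $\sum_{j\ge0}I_jK^{-j-1}$ is a reduced fraction with denominator
$(K-\xi)p$. So $\sum_{j\ge0}(I_{j+1}-\xi I_j)K^{-j-1}$ is a reduced fraction
with denominator $p$. By Kronecker's theorem its Hankel determinant of size
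$m+1$ vanishes, and that of size $m$ does not. The entries are the $v_{i+j}$,
except for the last one, which is $v_{2m}+F$. This proves (b).

\medskip\noindent
(iv) Let the data be given at $(x_0,y_0)$. We regard $x,y$ as independent
complex variables and $f,\bar f$ as independent functions. On $y=y_0$ the left
column of (\ref{kill}) is a system of ordinary differential equations for the
coefficients, subject to the single condition
\begin{equation}
Ab(x)-Ba(x)=-\tfrac12g(x).
\label{con}
\end{equation}
One of $A,B$ is therefore an arbitrary holomorphic function of $x$. This
determines $f$ and $\bar f$ on $y=y_0$. We take the conjugate data on $x=x_0$.
The resulting Goursat problem for (\ref{ernst}) has a unique local holomorphic
solution, which is real by uniqueness.

For $K$ away from $x_0$ and $y_0$ we continue the triple by (\ref{kill}).
Integrating first in $x$ and then in $y$ shows that the result is holomorphic
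in $K$ outside a small neighbourhood of $y_0$. The opposite order gives the
same statement with $x_0$. So $a,b,g$ are entire. The system for $(a,b,Kg)$ has
bounded coefficients as $K\to\infty$. Hence $a,b,g$ are polynomials of the
required degrees, and Theorem 1 is proved.

\medskip
At a generic point the arbitrary function may be taken to be $\Re u_0$, up to
an additive constant. Indeed, apart from terms depending only on $x,y$ and the
triple, $(\Re u_0)_{,x}$ equals $-A/a(x)-B/b(x)$ in case (a). In case (b) it
equals $-2B/b(x)$ for $\xi=x$ and $-2A/a(x)$ for $\xi=y$, by (\ref{phi}).
Together with (\ref{con}) this determines $A$ and $B$, and a real harmonic
function is determined by its values on $y=y_0$.

\section{Completeness of the class}
A \emph{family} of solutions is described by real coordinates
$\rho,\zeta,s_1,s_2,\dots$, by two commuting and mutually conjugate total
derivatives $\partial_x,\partial_y$ with $\partial_xx=1$, $\partial_xy=0$, and
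by a function $f$ which satisfies (\ref{ernst}) identically. Every function is
assumed to depend analytically on finitely many of the coordinates, in a
connected neighbourhood of a base point. The members of the family are obtained
by inserting functions $s_i(\rho,\zeta)$ for which the total derivatives become
ordinary partial derivatives.

In (\ref{jac}) with real $u_j$, for instance, the $s_i$ are $u_0,\dots,u_n$ and
the real and imaginary parts of the $\partial_x^iu_0$. For an overdetermined
system in involution, they are the derivatives left free by the system.

The mixed derivatives of $f$ and $\bar f$ can be eliminated by (\ref{ernst}).
Up to order $k$ there remain the $4k+2$ functions
\[
f,\quad\bar f,\quad\partial_x^if,\quad\partial_x^i\bar f,\quad
\partial_y^if,\quad\partial_y^i\bar f\qquad(1\le i\le k).
\]
Let $d_k$ be their generic rank with respect to the $s_i$. The family obeys an
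\emph{additional differential equation of order $k$} if $d_k<4k+2$. It
\emph{contains an arbitrary function} if the sequence $d_0,d_1,\dots$ is
unbounded.

\begin{theorem}
If a family contains an arbitrary function and obeys an additional differential
equation of order $k$, then all its members belong to $\CC_{2k}$. In
particular, every non-constant member is given by {\rm(\ref{jac})} or
{\rm(\ref{han})} with $n\le2k$. For no $k\ge1$ can $2k$ be replaced by a
smaller number.
\end{theorem}

We may assume that $k$ is minimal. The proof has five steps. In (i) the
additional equation is encoded in a matrix which is rational in $\gamma$. In
(ii) the variations within the family are encoded in formal series. Step (iii)
shows that these series have a fixed direction, and (iv) turns this into a
solution of (\ref{kill}). Sharpness is proved in (v). The use of commutators
along a characteristic follows the idea of characteristic Lie algebras
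\cite{LSS}, and the algebra in (ii) is a form of the Geroch algebra,
cf.~\cite{BM}.

Let $\FF$ be the field of germs of meromorphic functions on the family, with
complex values. Let $\Omega$ be the $\FF$-space spanned by their differentials
modulo $dx,dy$. Its dual consists of the vector fields
$Z=\sum_iZ_i\,\partial/\partial s_i$ with arbitrary $Z_i\in\FF$. These fields
are closed under commutators with each other and with $\partial_x,\partial_y$.
The total derivatives act on $\theta\in\Omega$ by
\begin{equation}
(\partial\theta)(Z)=\partial\big(\theta(Z)\big)-\theta([\partial,Z]),\qquad
\partial=\partial_x,\partial_y .
\label{lie}
\end{equation}
From now on all series have coefficients in $\FF$.

\medskip\noindent
(i) \emph{The linearized equation.}
The forms $\alpha=df/(f+\bar f)$ and $\beta=d\bar f/(f+\bar f)$ satisfy the
linearized Ernst equation. With $X=\alpha_{,x}-(A-B)\alpha$ and
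$Y=\alpha_{,y}-(C-D)\alpha$ we have $dA=X+A(\alpha-\beta)$ and
$dC=Y+C(\alpha-\beta)$. Linearization of (\ref{ABCD}) gives
\begin{equation}
X_{,y}-(C-D)X=\frac{X-Y}{2r}+2A(D\alpha-C\beta),
\label{lin}
\end{equation}
and a second equation with $\alpha\leftrightarrow\beta$, $A\leftrightarrow B$,
$C\leftrightarrow D$.

Let $\MM$ be the module over $\FF[\partial_x,\partial_y]$ generated by two
symbols $\alpha,\beta$ subject only to these two equations. It is spanned over
$\FF$ by $\alpha,\beta$ and their pure derivatives. The elements of the kernel
of $\MM\to\Omega$ will be called \emph{relations}. They form a submodule which
is invariant under conjugation. The elements of order at most $l$ have an image
of dimension $d_l$.

For any solution of (\ref{kill}), polynomial or not, the squared eigenfunctions
$\alpha=a/w$, $\beta=b/w$ solve (\ref{lin}). Indeed, with $h=wg$,
\[
X=\frac{a/2w-2Ah}{K-x},\qquad Y=\frac{a/2w-2Ch}{K-y},\qquad
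h_{,y}=t(Cb-Da),
\]
and both sides of (\ref{lin}) are equal to
\[
\frac{a}{4w^3}-\frac{Ah}{r(K-x)}+\frac{Ch}{r(K-y)}+\frac{2A(Da-Cb)}{w}.
\]
The second equation follows by symmetry. These are identities in $a,b,h$. Hence
there is an $\FF$-linear map $\iota$ from $\MM$ to even matrices, rational in
$\gamma$, such that
\[
\iota\alpha=e_-/w,\qquad\iota\beta=e_+/w,\qquad
\iota\partial_x=\nabla_x\iota,\qquad\iota\partial_y=\nabla_y\iota .
\]
It commutes with conjugation.

Put $\Phi_\theta=w\,\iota\theta$ for $\theta\in\MM$. Then
\begin{equation}
\Phi_{\partial_x\theta}=\nabla_x\Phi_\theta+\frac{\gamma^2-1}{2r}\,\Phi_\theta,
\qquad
\Phi_{\partial_y\theta}=\nabla_y\Phi_\theta-\frac{t^2-1}{2r}\,\Phi_\theta .
\label{step}
\end{equation}
So $\Phi_\theta$ is an odd Laurent polynomial in $\gamma$. The operation
$\partial_x$ turns a highest term $c\gamma^m$, $m\ge0$, into
$(m+1)c\gamma^{m+2}/2r$, and it does not lower the lowest exponent. In
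particular, $\Phi_{\partial_x^i\alpha}$ is a polynomial in $\gamma$ whose
highest term is a non-zero multiple of $\gamma^{2i}e_-$. The same holds for
$\beta$ with $e_+$, and for $\partial_y$ with $t$ in place of $\gamma$.

Since $d_k<4k+2$, there is a non-zero relation $\theta$ of order $k$. We may
choose it real, and we fix it for the rest of the proof. The exponents of
$\Phi_\theta$ then range from $-2k$ to $2k$, and both extreme coefficients are
non-zero and off-diagonal. The matrices $\iota\partial_x^i\theta$, $i\ge0$, are
linearly independent over $\FF$, and their expansions at $\gamma=0$ contain no
power below $\gamma^{-2k-1}$.

\medskip\noindent
(ii) \emph{Variations within the family.}
By (F) there is a unique power series $M=H+\dots$ in $t$ with $\nabla_xM=0$. It
is even, and its coefficients are polynomials in $r$, $A$, $B$ and the
$x$-derivatives of $A$ and $B$. Uniqueness in (F) gives $M^2=1$ and
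$\nabla_yM=0$. In the same way there is an even power series $N=H+\dots$ in
$\gamma$ with $N^2=1$ and $\nabla_xN=\nabla_yN=0$.

We call $(Z,T,\tilde T)$ \emph{admissible} if $T$ is an even traceless matrix
polynomial in $t$, $\tilde T$ is an even traceless matrix power series in
$\gamma$, and
\begin{equation}
ZM=[T,M],\qquad Z\Psi=T|_{t=1}\Psi,\qquad ZN=[\tilde T,N].
\label{adm}
\end{equation}
The differences $\Xi=T-\tilde T$ form an $\FF$-vector space $\XX$ of even
Laurent series in $\gamma$. The \emph{degree} of such a series is its highest
power of $t$, and $O(t^d)$ stands for a series of degree at most $d$.

Each equation in (\ref{adm}) says that a first order operator annihilates $M$,
$\Psi$ or $N$. The corresponding operators of the linear problem do so too.
Taking commutators, we find that (\ref{adm}) also holds for
\begin{gather*}
\big([\partial_x,Z],\ \nabla_xT-ZU,\ \nabla_x\tilde T-ZU\big),\\
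\big([\partial_y,Z],\ \nabla_yT-ZV,\ \nabla_y\tilde T-ZV\big),\\
\big([Z_1,Z_2],\ Z_1T_2-Z_2T_1-[T_1,T_2],\
Z_1\tilde T_2-Z_2\tilde T_1-[\tilde T_1,\tilde T_2]\big).
\end{gather*}
These triples are admissible. The only point to check is that $\nabla_xT-ZU$
has no term in $t^{-1}$, and likewise that $\nabla_y\tilde T-ZV$ has no term in
$\gamma^{-1}$. The coefficient of such a term is off-diagonal, and by
(\ref{adm}) it commutes with $H$. So it vanishes.

It follows that $\XX$ is invariant under $\nabla_x$ and $\nabla_y$. It also
follows that, for $\Xi_1,\Xi_2\in\XX$ of positive degrees $m_1,m_2$,
\begin{equation}
[\Xi_1,\Xi_2]\in\XX+O\big(t^{\max(m_1,m_2)}\big).
\label{br}
\end{equation}
Further, by (\ref{gam}),
\begin{equation}
\nabla_y(ct^d+\dots)=-\frac{d}{2r}\,c\,t^{d+2}+\dots\qquad(d\ne0),
\label{lead}
\end{equation}
where the dots denote terms of lower degree. The same formula holds for
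$\partial_y$ and scalar series.

A scalar Laurent series in $\gamma^2$ is a Laurent series in $K-y$. Let $\res$
denote its coefficient of $(K-y)^{-1}$. This operation commutes with
$\partial_x$ and $\partial_y$, and it does not vanish on a series of degree $2$
in $t$. We claim that for every admissible triple
\begin{equation}
\eta(Z)=\res\langle\iota\eta,\Xi\rangle\qquad\text{for all }\eta\in\MM .
\label{pair}
\end{equation}
For $\eta=\alpha$, Eqs.~(\ref{Psi}) and (\ref{adm}) give
$\alpha(Z)=T_{12}|_{t=1}$. On the other hand $dK/w=2\,d\gamma/(1-\gamma^2)$,
whence $\res(T_{12}/w)=T_{12}|_{t=1}$ and $\res(\tilde T_{12}/w)=0$. The case
$\eta=\beta$ is the same. The general case follows by induction from
(\ref{lie}), because $[\partial_x,Z]$ and $[\partial_y,Z]$ belong to admissible
triples with differences $\nabla_x\Xi$ and $\nabla_y\Xi$.

In particular, $\res\langle\iota\eta,\Xi\rangle=0$ for every relation $\eta$
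and every $\Xi\in\XX$.

\medskip\noindent
(iii) \emph{A fixed direction.}
We first show:

\medskip\noindent
{\bf(D)} \emph{The leading coefficients of the elements of $\XX$ of positive
odd degree are mutually proportional.}

\medskip\noindent
Otherwise, by (\ref{lead}), every non-zero off-diagonal matrix is a leading
coefficient in every large odd degree. By (\ref{br}) and (\ref{lead}), $H$ is
then a leading coefficient in every large even degree. By the end of (i), some
linear combination $\eta$ of the relations $\partial_x^i\theta$ has
$\iota\eta=c\gamma^p+\dots$ with $c\ne0$ and $p$ as large as we please. We can
thus choose $\Xi\in\XX$ of degree $p+2$ whose leading coefficient is not
orthogonal to $c$. Then $\res\langle\iota\eta,\Xi\rangle\ne0$, a contradiction.

Next we use the arbitrary function. Consider in $\Omega$ the span of
$\alpha,\beta$, all their $x$-derivatives and their $y$-derivatives up to order
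$k$. Suppose it contains $\partial_y^{k+1}\alpha$ and $\partial_y^{k+1}\beta$.
Only finitely many $x$-derivatives are needed for this, and by (\ref{lin})
$\partial_y$ does not raise the order in $x$. So all $y$-derivatives lie in a
space of finite dimension. By conjugation the same is true of the
$x$-derivatives, and the $d_l$ are bounded, contrary to our assumption.

Hence there is a field $Z$ which annihilates this span but does not annihilate
the whole image of $\MM$. It satisfies $ZM=0$ and $Z\Psi=0$. Since $N^2=1$, the
triple $\big(Z,0,\frac12(ZN)N\big)$ is admissible. Its series
$\Xi=-\frac12(ZN)N$ is orthogonal to $N$, and it is non-zero by (\ref{pair}).
Therefore
\[
\Xi=v\,\gamma^{2J-1}+\dots,\qquad J\ge1,
\]
with $v\ne0$ off-diagonal. By (\ref{pair}), $Z$ does not annihilate both
$\partial_y^J\alpha$ and $\partial_y^J\beta$. Thus $J>k$.

Let $v'$ be an off-diagonal matrix independent of $v$. If $v$ is proportional
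to $e_\pm$, we rescale $Z$ so that $v=e_\pm$ and take $v'=e_\mp$. Let
$\tau,\tau'$ be the power series in $\gamma$ with constant terms $v,v'$ that
are annihilated by $\nabla_y$. By (F) they are odd and orthogonal to $N$.
Consequently
\[
\Xi_j:=\nabla_y^j\Xi=\lambda_j\tau+\mu_j\tau'\in\XX,\qquad
\lambda_j=\partial_y^j\lambda_0,\quad\mu_j=\partial_y^j\mu_0,
\]
where the scalar series $\lambda_j,\mu_j$ are odd in $\gamma$. By (\ref{lead}),
$\deg\lambda_j=1-2J+2j$. We claim that $\mu_0=0$.

Suppose not. Then $m=\deg\lambda_j-\deg\mu_j\ge2$ is even and independent of
$j$. Let $\varrho_j$ be the leading coefficient of $\mu_j$ divided by that of
$\lambda_j$. Fix $j$ such that $d=\deg\lambda_j>2m$. By (\ref{lead}),
$\varrho_{j+1}=\varrho_j(d-m)/d$, and each $\varrho_l$ with $l>j$ is a positive
rational multiple of $\varrho_j$. Since $\varrho_{j+1}\ne\varrho_j$, the scalar
factor in
\[
[\Xi_j,\Xi_{j+1}]=(\lambda_j\mu_{j+1}-\lambda_{j+1}\mu_j)\,[\tau,\tau']
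\]
has degree exactly $e=2d+2-m$. The series $[\tau,\tau']$ is $N$ times a scalar
series of degree $0$. So by (\ref{br}), $\XX$ contains an element
$\nu N+O(t^{d+2})$ with $\deg\nu=e$. Applying (\ref{br}) to this element and
$\Xi_j$, we obtain
\[
\Xi^*=\nu\big(\lambda_j[N,\tau]+\mu_j[N,\tau']\big)+O(t^{2d+2})\in\XX .
\]
Note that $e+d-m>2d+2$.

If $v$ is not proportional to $e_+$ or $e_-$, the leading coefficient of
$\Xi^*$ is a multiple of $[H,v]$ and is independent of $v$. This contradicts
(D).

If $v=e_\pm$, then $[N,\tau]=\pm2\tau$ and $[N,\tau']=\mp2\tau'$ by (F), so
that
\[
\Xi^*=\pm2\nu(\lambda_j\tau-\mu_j\tau')+O(t^{2d+2}).
\]
Here the ratio of the leading coefficients is $-\varrho_j$. Let $\Xi_l$ have
the same degree $e+d$ as $\Xi^*$, and subtract the multiple of $\Xi_l$ that
cancels the leading term. Since $\varrho_l\ne-\varrho_j$, the
$\tau'$-component still has degree $e+d-m$. Subtracting multiples of
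$\Xi_{l-1},\Xi_{l-2},\dots$, we bring the $\tau$-component below this degree
without changing the leading term of the $\tau'$-component. The result has
positive odd degree and a leading coefficient proportional to $v'$. This again
contradicts (D).

Hence $\Xi_j=\lambda_j\tau$. The scalar series
$\langle\iota\partial_x^i\theta,\tau\rangle$ is odd in $\gamma$. If it is
non-zero, it starts with a power $\gamma^p$ where $p\ge-2k-1$. Since $J>k$,
some $\lambda_j$ has degree $p+2$, and then
$\res\langle\iota\partial_x^i\theta,\Xi_j\rangle\ne0$. This is impossible. As
$\nabla_y\tau=0$, we conclude that
\begin{equation}
\langle\iota\,\partial_y^j\partial_x^i\theta,\ \tau\rangle=0\qquad
\text{for all }i,j\ge0 .
\label{perp}
\end{equation}

\medskip\noindent
(iv) \emph{The polynomials.}
Let $E$ be the span of the matrices $\iota\partial_y^j\partial_x^i\theta$ over
the field $\FF(\gamma)$. It is invariant under $\nabla_x$, $\nabla_y$ and
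conjugation. By (\ref{perp}) its dimension is $1$ or $2$. We show that there is
an odd Laurent polynomial $\Phi_*$ with the following properties: its exponents
lie in $[-2k,2k]$, its two extreme coefficients are off-diagonal, and it spans
a line invariant under $\nabla_x$ and $\nabla_y$.

If $\dim E=1$, we take $\Phi_*=\Phi_\theta$.

Let $\dim E=2$, and write $\Phi=\Phi_\theta$, $\Phi'=\Phi_{\partial_x\theta}$.
These matrices are independent. Otherwise, $\theta$ being real,
$\Phi_{\partial_y\theta}$ would be proportional to $\Phi$ too, and $E$ would be
a line. So the even Laurent polynomial $R=[\Phi,\Phi']$ spans the invariant
line $E^\perp$. By (\ref{perp}) it is proportional to $\tau$. Its lowest
coefficient is therefore off-diagonal, and by conjugation so is its highest.

For every $\eta\in\MM$, $\langle\iota\eta,M\rangle$ is a power series in $t^2$.
This is clear for $\alpha$ and $\beta$, and it is preserved by $\partial_x$ and
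$\partial_y$. Thus $\langle\Phi,M\rangle$ and $\langle\Phi',M\rangle$ contain
only positive powers of $t$. The exponents of $\Phi'$ lie in $[-2k,2k+2]$, and
\[
[R,M]=2\langle\Phi',M\rangle\Phi-2\langle\Phi,M\rangle\Phi' .
\]
The right-hand side contains no power of $\gamma$ above $2k+1$. The same is
then true of $R$, because its highest coefficient does not commute with $H$.
The same identity with $N$ in place of $M$ shows that $R$ contains no power of
$\gamma$ below $1-2k$. So we may take $\Phi_*=R/\gamma$.

The off-diagonal entries of $w^{2k}\Phi_*$ are polynomials in $K$ of degree at
most $2k$. Its diagonal entries are $w$ times polynomials of degree at most
$2k-1$. After removing the greatest common divisor we have a generator
\[
\Phi_0=\begin{pmatrix}wg&a\\ b&-wg\end{pmatrix},\qquad
n:=\max(\deg a,\deg b,\deg g+1)\le2k,
\]
of the invariant line. Since the extreme coefficients of $\Phi_*$ are
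off-diagonal, $a$ and $b$ do not both vanish at $K=x$ or at $K=y$.

We have $\nabla_x\Phi_0=\omega_1\Phi_0$ with $\omega_1\in\FF(K)$. By the form
of (\ref{kill}), $\omega_1a$, $\omega_1b$ and $\omega_1(K-x)g$ are polynomials
of degree at most $n$. The polynomials $a$, $b$, $(K-x)g$ have no common
factor, and one of them has degree $n$. Hence $\omega_1\in\FF$. Likewise
$\nabla_y\Phi_0=\omega_2\Phi_0$ with $\omega_2\in\FF$.

Since $\nabla_x$ and $\nabla_y$ commute, $\omega_{1,y}=\omega_{2,x}$. Adjoin to
$\FF$ the exponential $\exp\{-\int(\omega_1dx+\omega_2dy)\}$. Its product with
$\Phi_0$ is a non-zero solution of (\ref{kill}). So all minors of $\CC_{2k}$
vanish in $\FF$. They are polynomials in the derivatives of $A,B,C,D$, and thus
they vanish on every member of the family. This proves the main assertion.

\medskip\noindent
(v) \emph{Sharpness.}
Take the solutions of \cite{MN} with $n=2k$ and a fixed $P$ with $2n$ simple
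zeros. They contain an arbitrary function. By (\ref{rec}), the derivatives of
$f$ up to order $k$ depend only on $u_0,\dots,u_n$ and on $2k$ derivatives of
$u_0$. Hence $d_k\le4k+1$.

Their triple has no common factor, because the square of such a factor would
divide $P$. A member lying in $\CC_{n-1}$ therefore has two solutions of
(\ref{kill}) that are not proportional. The commutator of the two matrices is a
non-zero even solution of bounded degree in $K$. By (F) its expansion in $t$
begins with
\[
c\,\big(H+4rt(Ae_+-Be_-)\big),\qquad c\not\equiv0 .
\]
So $A$ and $B$ are rational functions of $x$, $y$ and the finitely many
coefficients of this commutator, and the same holds for $C$ and $D$. These
coefficients obey a closed system of first order equations in $x$ and $y$.
Thus the derivatives of all orders of such members depend on a bounded number
of parameters. Since the $d_l$ are unbounded, the family is not contained in
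$\CC_{2k-1}$. Theorem 2 is proved.

\medskip
We note two consequences. The first concerns solution formulae of the kind
found in \cite{MN}.

\begin{corollary}
Let $f$ be an analytic function of $\rho$, $\zeta$, of real harmonic functions
$u_0,\dots,u_p$ linked by {\rm(\ref{rec})}, and of the derivatives of $u_0$ up
to order $l$. Suppose that $f$ solves {\rm(\ref{ernst})} for every choice of
the $u_j$, and that this family contains an arbitrary function. Then
$f\in\CC_{p+2l+1}$.
\end{corollary}

Indeed, $d_k\le p+1+2(k+l)$, which is less than $4k+2$ as soon as $2k\ge p+2l$.

The second consequence requires no regularity assumption on the additional
equation.

\begin{corollary}
Let $G$ be a polynomial in $\rho,\zeta,f,\bar f$ and the derivatives up to
order $k$ which does not vanish on all solutions of {\rm(\ref{ernst})}. The
solutions of {\rm(\ref{ernst})} with $G=0$ belong to $\CC_{2k}$, apart from
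finitely many families of finite dimension.
\end{corollary}

Here a family has finite dimension if the field generated by $f,\bar f$ and all
their derivatives has finite transcendence degree. To prove the corollary,
consider the differential polynomials that vanish on all the solutions in
question. They form a radical differential ideal. By the Ritt--Raudenbush
theorem \cite{Ri}, it is an irredundant intersection of finitely many prime
differential ideals. Each solution, being analytic, annihilates one of them.
Each of these prime ideals is the ideal of a set of solutions, and so it is
invariant under conjugation.

Let $\FF$ be the field of fractions modulo such a prime ideal, let $\Omega$ be
its space of differentials over $\mathbb C(x,y)$, and let the fields $Z$ be its
derivations over $\mathbb C(x,y)$. Then $d_k<4k+2$ because of $G$. If the
transcendence degree of $\FF$ is infinite, steps (i)--(iv) apply without
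change. They show that the prime ideal contains the minors of $\CC_{2k}$.

\section{Discussion}
For $k=0$, Theorem 2 leaves only $\CC_0$, which consists of the classes of Weyl
and Papapetrou. For $k=1$ it leaves $\CC_2$. The ultraelliptic case, to which
the rigidly rotating disk belongs, is thus the highest one that can be singled
out by a differential equation of first order.

Theorem 2 also clarifies the scope of the method of \cite{MN}. Its arbitrary
harmonic function cannot be combined with a non-hyperelliptic curve, or with
any other transcendents, to give new vacuum solutions by a formula of the type
considered in Corollary 1. Any such formula is another way of writing solutions
of the form (\ref{jac}) or (\ref{han}).

The theorem is local and says nothing about regularity on the axis or at
infinity. It does not classify families of finite dimension, and it does not
apply to families with $d_k=4k+2$ for all $k$. It would be interesting to know
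whether the Einstein--Maxwell equations admit a corresponding classification
in terms of three-sheeted curves.

\begin{thebibliography}{99}
\bibitem{ES} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt,
\emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge
University Press, 2003).
\bibitem{Ko1} D. A. Korotkin, Theor. Math. Phys. {\bf77} (1988) 1018.
\bibitem{MN} R. Meinel and G. Neugebauer, Phys. Lett. A {\bf210} (1996) 160;
gr-qc/0302062.
\bibitem{Ko2} D. Korotkin, Phys. Lett. A {\bf229} (1997) 195; gr-qc/9602021.
\bibitem{NM} G. Neugebauer and R. Meinel, Phys. Rev. Lett. {\bf75} (1995) 3046.
\bibitem{KM} D. A. Korotkin and V. B. Matveev, Funct. Anal. Appl. {\bf34}
(2000) 252.
\bibitem{KKS} C. Klein, D. Korotkin and V. Shramchenko, \emph{Ernst equation,
Fay identities and variational formulas on hyperelliptic curves},
math-ph/0401055.
\bibitem{dL} E. B. de Leon, \emph{On a class of algebro-geometric solutions to
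the Ernst equation}, arXiv:2310.19095.
\bibitem{Kl} C. Klein, Phys. Rev. D {\bf63} (2001) 064033; gr-qc/0102083.
\bibitem{E} F. J. Ernst, Phys. Rev. {\bf167} (1968) 1175.
\bibitem{N} G. Neugebauer, J. Phys. A {\bf12} (1979) L67; {\bf13} (1980) L19.
\bibitem{BFPP} F. E. Burstall, D. Ferus, F. Pedit and U. Pinkall, Ann. of Math.
{\bf138} (1993) 173.
\bibitem{W} R. S. Ward, Gen. Rel. Grav. {\bf15} (1983) 105.
\bibitem{Na} Y. Nakamura, J. Math. Phys. {\bf24} (1983) 606.
\bibitem{LSS} A. N. Leznov, V. G. Smirnov and A. B. Shabat, Theor. Math. Phys.
{\bf51} (1982) 322.
\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf46} (1987) 215.
\bibitem{Ri} J. F. Ritt, \emph{Differential Algebra} (American Mathematical
Society, 1950).
\end{thebibliography}

\end{document}
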